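\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cST}{\mathcal{ST}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\card}{\operatorname{card}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{NNTheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\title[Masur--Veech volumes and Riemann sums]
{Masur--Veech volumes, Riemann sums and intersection numbers:
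a short proof of the stable graph formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Delecroix, Goujard, Zograf and
Zorich for the Masur--Veech volume of the moduli space $\cQ_{g,n}$ of
quadratic differentials, including the contribution of each stable graph
and of each collection of cylinder heights. The only non-elementary input
is Kontsevich's identity for trivalent ribbon graphs, used as an equality
of rational functions.

Simple poles are obtained by sending variables of this identity to
infinity. The number of square-tiled surfaces with a given graph of
horizontal saddle connections, summed over all twists and heights, is a
Riemann sum of one bounded function. No count of integer metrics with
prescribed perimeters, no string equation and no interchange of a limit
with the sum over heights is needed.
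\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the main theorem}
\label{s:intro}

\subsection{Masur--Veech volume of the moduli space of quadratic
differentials}

Fix non-negative integers $g,n$ with $2g+n>3$, and put
\[
\ell=4g-4+n\,,\qquad d=6g-6+2n\,.
\]
The moduli space $\cQ_{g,n}$ of quadratic differentials of genus $g$ with
at most simple poles at $n$ marked points has complex dimension $d$. A
generic differential has $\ell$ simple zeros and $n$ simple poles. Such
differentials form the \emph{principal stratum}.

A \emph{square-tiled surface} is a closed connected oriented surface glued
from unit squares, horizontal sides to horizontal sides and vertical sides
to vertical sides. It belongs to the principal stratum when its conical
singularities are $\ell$ points of angle $3\pi$ (zeros) and $n$ points of
angle $\pi$ (poles). Let $\cST(T)$ be the set of isomorphism classes of
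such surfaces with labeled zeros and poles and with at most $T$ squares.
In the normalization of~\cite{DGZZ}, the Masur--Veech volume is
\begin{equation}
\label{eq:def:vol}
\Vol\cQ_{g,n}=2d\cdot\lim_{N\to+\infty}\frac{\card\cST(2N)}{N^d}\,.
\end{equation}
We write $\N=\{1,2,\dots\}$ and $\R_+=(0,+\infty)$.

\subsection{Square-tiled surfaces and stable graphs}

A \emph{stable graph} of type $(g,n)$ is a connected graph $\Gamma$ with
$n$ labeled legs and with an integer $g_v\ge0$ at each vertex $v$, such
that
\begin{equation}
\label{eq:stable}
2g_v-2+n_v>0\quad\text{for all }v\,,\qquad
\sum_{v\in V(\Gamma)}(2g_v-2+n_v)=2g-2+n\,.
\end{equation}
Here $n_v$ is the valence of $v$, legs included. Automorphisms of $\Gamma$
act on vertices and half-edges, preserve the numbers $g_v$ and fix the
legs. The finite set of stable graphs of type $(g,n)$ is denoted by
$\cG_{g,n}$.

The horizontal saddle connections of $S\in\cST(T)$ form a graph whose
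complement is a union of horizontal cylinders. The stable graph $\Gamma(S)$
has a vertex for each component of this graph, decorated with the genus of
its tubular neighborhood, an edge for each cylinder, and a leg for each
pole.

A \emph{marking} of $S$ by $\Gamma$ is an isomorphism $\Gamma\to\Gamma(S)$.
It turns the heights of the cylinders into a vector $H\in\N^{E(\Gamma)}$.
For any subset $\cH\subseteq\N^{E(\Gamma)}$ let
\begin{gather}
\label{eq:def:C}
C_{\Gamma,\cH}(T)=\sum_{S\in\cST(T)}
\frac{\card\{\text{markings of $S$ by $\Gamma$ with }H\in\cH\}}
{|\Aut\Gamma|}\,,\\
\notag
\Vol(\Gamma,\cH)=2d\cdot\lim_{N\to+\infty}\frac{C_{\Gamma,\cH}(2N)}{N^d}\,.
\end{gather}
We write $\Vol(\Gamma,H)$ when $\cH=\{H\}$, and $\Vol(\Gamma)$ when
$\cH=\N^{E(\Gamma)}$. In the latter case~\eqref{eq:def:C} is just the
number of surfaces with stable graph $\Gamma$.

\begin{Remark}
A surface determines $H$ only up to the action of $\Aut\Gamma$.
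Definition~\eqref{eq:def:C} shares the surface equally among its markings.
This is the convention under which the sum over all $H$ in~\cite{DGZZ}
counts every surface once. To give weight one to every surface whose
weighted stable graph is isomorphic to $(\Gamma,H)$, take for $\cH$ the
orbit of $H$.
\end{Remark}

\subsection{Ribbon graphs, intersection numbers and volume polynomials}

For $m\ge1$ and $2h+m>2$ define
\begin{equation}
\label{eq:def:N}
N_{h,m}(b_1,\dots,b_m)=\frac{1}{2^{5h-6+2m}}
\sum_{|a|=3h-3+m}\langle\tau_{a_1}\cdots\tau_{a_m}\rangle
\prod_{i=1}^m\frac{b_i^{2a_i}}{a_i!}\,,
\end{equation}
where $\langle\tau_{a_1}\cdots\tau_{a_m}\rangle
=\int_{\overline{\cM}_{h,m}}\psi_1^{a_1}\cdots\psi_m^{a_m}$. This
polynomial is symmetric and homogeneous of degree $6h-6+2m$.

A \emph{ribbon graph} is a graph with a cyclic order of the half-edges at
each vertex. It thickens to an oriented surface, whose boundary components
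are called \emph{faces}. Let $\cR_{h,m,p}$ be the set of isomorphism
classes of connected ribbon graphs of genus $h$ with $m$ labeled faces and
$p$ labeled univalent vertices (\emph{leaves}), all other vertices being
trivalent. Automorphisms preserve the labels. The faces on the two sides
of an edge $e$ are denoted by $e'$ and $e''$; they may coincide.

The following statement is the Main Identity
of~\cite[Section~3.1]{Kontsevich}. It is the only result on moduli spaces
that we use.

\begin{NNTheorem}[Kontsevich]
For $m\ge1$, $2h+m>2$ and $\lambda\in\R_+^m$ one has
\begin{equation}
\label{eq:Kontsevich}
\sum_{G\in\cR_{h,m,0}}\frac{2^{-|V(G)|}}{|\Aut G|}
\prod_{e\in E(G)}\frac{2}{\lambda_{e'}+\lambda_{e''}}
=\sum_{|a|=3h-3+m}\langle\tau_{a_1}\cdots\tau_{a_m}\rangle
\prod_{i=1}^m\frac{(2a_i-1)!!}{\lambda_i^{2a_i+1}}\,.
\end{equation}
\end{NNTheorem}

\subsection{Formula for the Masur--Veech volumes}

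Number the edges of $\Gamma\in\cG_{g,n}$ by $1,\dots,k$. For a vertex $v$,
let $\boldsymbol{b}_v$ be the list containing $b_i$ for each end of the
$i$-th edge at $v$, and $0$ for each leg at $v$. Put
\begin{equation}
\label{eq:def:P}
P_\Gamma(b)=\frac{2^{d+1}\,\ell!}{(d-1)!}\cdot
\frac{1}{2^{|V(\Gamma)|-1}\,|\Aut\Gamma|}\cdot
b_1\cdots b_k\prod_{v\in V(\Gamma)}N_{g_v,n_v}(\boldsymbol{b}_v)\,.
\end{equation}
By~\eqref{eq:stable} and the equality $\sum n_v=2k+n$, this polynomial is
homogeneous of degree $d-k$. The graph without edges has $P_\Gamma=0$ and
corresponds to no surface, so we ignore it from now on. Define linear
operators on polynomials divisible by $b_1\cdots b_k$ by
\[
\cY(H)\Big(\prod_{i=1}^k b_i^{r_i}\Big)
=\prod_{i=1}^k\frac{r_i!}{H_i^{r_i+1}}\,,\qquad
\cZ\Big(\prod_{i=1}^k b_i^{r_i}\Big)=\prod_{i=1}^k r_i!\,\zeta(r_i+1)\,.
\]
Thus $\cZ=\sum_{H\in\N^k}\cY(H)$. We prove the following result, which is
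Theorem~1.5 in~\cite{DGZZ}.

\begin{Theorem}[Delecroix--Goujard--Zograf--Zorich]
\label{th:volume}
Let $2g+n>3$. For every $\Gamma\in\cG_{g,n}$ and every
$\cH\subseteq\N^{E(\Gamma)}$ the limit defining $\Vol(\Gamma,\cH)$ exists,
and
\begin{equation}
\label{eq:main}
\Vol(\Gamma,\cH)=\sum_{H\in\cH}\cY(H)(P_\Gamma)\,.
\end{equation}
In particular, $\Vol(\Gamma,H)=\cY(H)(P_\Gamma)$,
$\Vol(\Gamma)=\cZ(P_\Gamma)$, and
\[
\Vol\cQ_{g,n}=\sum_{\Gamma\in\cG_{g,n}}\Vol(\Gamma)
=\sum_{\Gamma\in\cG_{g,n}}\ \sum_{H\in\N^{E(\Gamma)}}\Vol(\Gamma,H)\,.
\]
\end{Theorem}

Only~\eqref{eq:main} requires a proof, since the stable graphs split
$\cST(T)$ into finitely many classes.

\begin{Remark}
The original proof~\cite[Sections~2.3--2.5]{DGZZ} develops the genus zero
argument of J.~Athreya, A.~Eskin and A.~Zorich~\cite{AEZ}. It starts from
the asymptotic number of integer metrics with prescribed perimeters on
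trivalent ribbon graphs. Leaves are added by extending the recursion
of~\cite[Lemma~3.5]{AEZ} to all genera and matching it with the string
equation. The resulting polynomials are summed over a sublattice of
admissible perimeters and over the heights, by means
of~\cite[Lemma~3.7]{AEZ} and an interchange of limit and summation.

We keep the decomposition into cylinders and the appeal to Kontsevich, and
replace the rest by three observations.
\begin{itemize}
\item The version of~\eqref{eq:Kontsevich} with leaves is a limit
of~\eqref{eq:Kontsevich} itself.
\item A cylinder of perimeter $b$ has $b$ twists and, in a surface of area
at most $T$, at most $T/b$ heights. The product is bounded independently
of $b$, so all heights can be summed \emph{before} passing to the limit.
\item If the variables are the lengths of the saddle connections rather
than the perimeters, the count is an ordinary Riemann sum. The only
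arithmetic left is one index, which always equals $2$.
\end{itemize}
\end{Remark}

\begin{Remark}
Another proof of the volume formula is due to J.~E.~Andersen et
al.~\cite{ABCDGLW}. It uses hyperbolic length statistics of multicurves
and Mirzakhani's results on Weil--Petersson volumes.
F.~Arana-Herrera~\cite{Arana} identifies the count of square-tiled
surfaces with the frequencies of multicurves computed by
M.~Mirzakhani~\cite{Mirzakhani}, using the Hubbard--Masur theorem and
Mirzakhani's equidistribution theorem; this gives a third route.
D.~Chen, M.~M\"oller and A.~Sauvaget~\cite{CMS} obtain a different formula
for the total volume, in terms of Hodge integrals.
\end{Remark}

\begin{Remark}
Several ingredients of our argument have precedents. Counting square-tiled
surfaces one diagram at a time goes back to A.~Zorich~\cite{Zorich}.
Laplace transforms for ribbon graphs with leaves are used in~\cite{AEZ}.
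The idea that a very short face is a loop which shrinks to a leaf is
known: it appears in~\cite{HVW}, and is related to P.~Norbury's string
equation for faces of perimeter one~\cite{Norbury}. An exponential
analogue $b/(e^b-1)$ of our bounded weight appears in~\cite{ABCDGLW}.
Lemma~\ref{lm:linear}(a) is a standard fact on incidence matrices of
signed graphs, for which see~\cite{Zaslavsky}.

Lemma~\ref{lm:linear}(b) justifies evaluating the volume polynomials at
coinciding perimeters. In~\cite{DGZZ} this point is absorbed in the
pointwise form in which Kontsevich's theorem is quoted. For other strata
the analogous statement fails. The resulting corrections were found by
E.~Duryev, \'E.~Goujard and I.~Yakovlev~\cite{DGY}; see
also~\cite{Moeller:Prado}.
\end{Remark}

\subsection{Structure of the paper}

Section~\ref{s:proof} contains the proof of Theorem~\ref{th:volume}.
Appendix~\ref{a:examples} illustrates it for $\cQ_{0,4}$ and shows where
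it breaks down in the excluded case $\cQ_{1,1}$.

\section{Proof of the formula for the Masur--Veech volumes}
\label{s:proof}

Fix $\Gamma\in\cG_{g,n}$ with $k\ge1$ edges and a set $\cH\subseteq\N^k$.
Denote the two halves of the $i$-th edge by $i^+$ and $i^-$. Let
$C^*(T)$ be the sum~\eqref{eq:def:C} in which each surface $S$ has the
additional weight $1/|\Aut S|$. We first prove~\eqref{eq:main} for
$C^*(T)$, and remove the weights in Section~\ref{ss:automorphisms}.

\subsection{Square-tiled surfaces and diagrams}

Suppose that a vertex $v$ of $\Gamma$ carries $p_v$ legs and
$m_v=n_v-p_v\ge1$ halves of edges. A \emph{diagram} is a disjoint union
$G=\bigsqcup_v G_v$ of ribbon graphs $G_v\in\cR_{g_v,m_v,p_v}$, whose faces
are labeled by the half-edges $i^\pm$ at $v$ and whose leaves are labeled
by the legs at $v$. The diagrams form the finite set
$\cD=\prod_v\cR_{g_v,m_v,p_v}$, and $\Aut G=\prod_v\Aut G_v$.

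By Euler's formula, $G_v$ has $2(2g_v-2+n_v)$ vertices. Hence $G$ has
$4g-4+2n\ge4$ vertices. Of these, $n$ are leaves and $\ell$ are trivalent,
so $G$ has $(3\ell+n)/2=d$ edges.

Assign lengths $x\in\R^d$ to the edges of $G$. The perimeter $b_i^\pm(x)$
of the face $i^\pm$ is a linear form in $x$; an edge is counted twice if
the face lies on both of its sides. The faces $i^+$ and $i^-$ can be joined
by a cylinder only if their perimeters agree, so we consider the map
\[
A\colon\R^d\to\R^k\,,\qquad Ax=b^-(x)-b^+(x)\,.
\]
Define a function on $\R_+^k$ by
\begin{equation}
\label{eq:def:phi}
\varphi(b)=b_1\cdots b_k\cdot\card\{H\in\cH:\ H\cdot b\le1\}\,.
\end{equation}
The inequality $H\cdot b\le1$ implies $H_i\le1/b_i$ for all $i$. Therefore
\begin{equation}
\label{eq:bounded}
0\le\varphi\le1\,,\qquad\text{and}\qquad
\varphi=0\ \text{ outside }(0,1]^k\,.
\end{equation}
Put $f_G(x)=\varphi(b^+(x))$ for $x\in\R_+^d$, and $f_G(x)=0$ for all
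other $x\in\R^d$.

\begin{Lemma}
\label{lm:count}
For every $T>0$ one has
\[
C^*(T)=\frac{\ell!}{|\Aut\Gamma|}\sum_{G\in\cD}\frac{T^k}{|\Aut G|}
\sum_{x\in\Z^d\cap\ker A}f_G(x/T)\,.
\]
\end{Lemma}

\begin{proof}
We use the fact that, for a finite group $K$ acting on a finite set $X$,
the sum of the inverse orders of the stabilizers over all orbits is
$|X|/|K|$. Apply it to the automorphism group of a surface with unlabeled
zeros, acting on the labelings of the zeros and on the markings with
$H\in\cH$. It shows that $C^*(T)$ is $\ell!/|\Aut\Gamma|$ times the
weighted number of marked surfaces with unlabeled zeros, with $H\in\cH$,
and with at most $T$ squares.

The horizontal saddle connections of a marked surface form a diagram $G$.
To build a surface on a given $G$, choose lengths $x\in\N^d$ with $Ax=0$,
choose heights $H$, and for each $i$ glue a cylinder of height $H_i$ to the
faces $i^+$ and $i^-$. The last step amounts to choosing which integer
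point of $i^-$ lies vertically opposite a fixed integer point of $i^+$, and
so can be done in $b_i^+(x)$ ways. Every choice gives a marked surface in
the principal stratum with $H\cdot b^+(x)$ squares. The number of choices
with $H\in\cH$ and with at most $T$ squares is thus
$T^k\sum_{x\in\Z^d\cap\ker A}f_G(x/T)$. Isomorphisms between the resulting
marked surfaces are exactly the elements of $\Aut G$ taking one choice to
another. It remains to apply the same fact to $K=\Aut G$.
\end{proof}

\subsection{Conditions on the lengths of saddle connections}

\begin{Lemma}
\label{lm:linear}
For every diagram $G\in\cD$:
\begin{enumerate}
\item[(a)] the subgroup $A\Z^d$ has index $2$ in $\Z^k$;
\item[(b)] no coordinate $x_e$ vanishes identically on $\ker A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Given $\theta$ in $\R^k$ or in $(\R/\Z)^k$, assign values to the faces by
$\theta(i^\pm)=\mp\theta_i$. Then
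\[
\theta\cdot Ax=\sum_{e\in E(G)}\big(\theta(e')+\theta(e'')\big)\,x_e\,.
\]
Call an edge $e$ \emph{balanced} if $\theta(e')+\theta(e'')=0$. Crossing a
balanced edge changes the sign of $\theta$. All valences are odd, so going
once around a vertex gives the following:
\begin{itemize}
\item[$(*)$] if all edges at a vertex are balanced, then $2\theta=0$ on all
faces at this vertex.
\end{itemize}

(a) The characters of $\Z^k/A\Z^d$ are those $\theta\in(\R/\Z)^k$ for which
every edge is balanced. By $(*)$, such a $\theta$ satisfies
$\theta=-\theta$. It therefore takes equal values on the two sides of each
edge, and on $i^+$ and $i^-$. Since $\Gamma$ and all $G_v$ are connected,
$\theta$ is identically $0$ or identically $1/2$. Both are characters, so
the group has order $2$.

(b) Otherwise $x_e=\theta\cdot Ax$ for some $\theta\in\R^k$, and $e$ is the
only unbalanced edge. Let $U$ be the set of faces with $\theta\ne0$. It is
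non-empty and invariant under $i^+\leftrightarrow i^-$. By $(*)$, every
vertex of a face in $U$ is an endpoint of $e$.

If $e$ is a loop, the third edge at its vertex leads to a different vertex.
Then $U$ consists of a single face, the one bounded by $e$ alone. This
contradicts the invariance of $U$.

If $e$ is not a loop, we can go around either endpoint, from one side of
$e$ to the other, crossing only balanced edges. Hence $|\theta|$ is the
same on all faces at this endpoint, and it is non-zero because $e$ is
unbalanced. All these faces belong to $U$, so every neighbor of an endpoint
of $e$ is again an endpoint of $e$. Thus the component $G_v$ containing $e$
has two vertices, and $U$ is the set of its faces. Invariance of $U$ and
connectedness of $\Gamma$ give $G=G_v$, whereas $G$ has at least four
vertices.
\end{proof}

The next lemma replaces the sum over $\ker A$ by an integral over a thin
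slab around $\ker A$.

\begin{Lemma}
\label{lm:Riemann}
For every $G\in\cD$ the following limits exist and are equal:
\[
\lim_{T\to+\infty}\frac{1}{T^{d-k}}\sum_{x\in\Z^d\cap\ker A}f_G(x/T)
=\lim_{\epsilon\to0^+}\frac{2}{\epsilon^k}
\int_{Ax\in[0,\epsilon]^k}f_G(x)\,dx\,.
\]
\end{Lemma}

\begin{proof}
Complete a basis of $\Z^d\cap\ker A$ to a basis of $\Z^d$, and let
$u\in\R^{d-k}$ be the coordinates along the first $d-k$ basis vectors. By
Lemma~\ref{lm:linear}(a), $u$ and $y=Ax$ are linear coordinates on $\R^d$,
and $dx=\frac12\,du\,dy$. The integer points of $\ker A$ are the points
$(u,0)$ with $u\in\Z^{d-k}$.

By~\eqref{eq:bounded}, the function $f_G$ is bounded. Its restriction to
the slab $y\in[0,1]^k$ has bounded support, since on this support all
perimeters, and hence all lengths, are at most $2$. Near a point of
$\R_+^k$ only finitely many $H$ matter in~\eqref{eq:def:phi}. So $f_G$ is
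continuous outside the hyperplanes $x_e=0$ and $H\cdot b^+(x)=1$. None of
these countably many hyperplanes contains $\ker A$: the former by
Lemma~\ref{lm:linear}(b), the latter because they miss the origin. Thus
$f_G$ is continuous at $(u,0)$ for almost every $u$.

It follows that $f_G(\cdot,0)$ is Riemann integrable, and the left-hand
side equals $\int f_G(u,0)\,du$. The expression under the limit on the
right is $\int_{[0,1]^k}\int f_G(u,\epsilon y)\,du\,dy$. It tends to the
same integral by bounded convergence.
\end{proof}

\subsection{Trivalent ribbon graphs with leaves}

For $G\in\cR_{h,m,p}$ let $b_G\colon\R_+^{E(G)}\to\R_+^m$ be the map
sending the lengths of the edges to the perimeters of the faces.

\begin{Proposition}
\label{pr:leaves}
Let $m\ge1$, $p\ge0$ and $2h+m+p>2$. One has the equality of measures on
$\R_+^m$
\begin{equation}
\label{eq:measures}
\sum_{G\in\cR_{h,m,p}}\frac{(b_G)_*\,dx}{|\Aut G|}
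=\frac12\,N_{h,m+p}(b_1,\dots,b_m,0,\dots,0)\,db\,.
\end{equation}
\end{Proposition}

\begin{proof}
A measure on $\R_+^m$ with finite Laplace transform is determined by that
transform. So it suffices to show that, for all $\lambda\in\R_+^m$,
\begin{equation}
\label{eq:Laplace}
\sum_{G\in\cR_{h,m,p}}\frac{1}{|\Aut G|}
\prod_{e\in E(G)}\frac{1}{\lambda_{e'}+\lambda_{e''}}
=\frac12\int_{\R_+^m}N_{h,m+p}(b,0,\dots,0)\,e^{-\lambda\cdot b}\,db\,.
\end{equation}

Let $p=0$. Since $(2a)!/a!=2^a(2a-1)!!$, the integral
in~\eqref{eq:Laplace} is $2^{3-2h-m}$ times the right-hand side
of~\eqref{eq:Kontsevich}. Since $|E(G)|-|V(G)|=2h-2+m$, the sum
in~\eqref{eq:Laplace} is $2^{2-2h-m}$ times the left-hand side
of~\eqref{eq:Kontsevich}. This proves the case $p=0$.

To pass from $(m+1,p)$ to $(m,p+1)$, multiply~\eqref{eq:Laplace} by
$\lambda_{m+1}$ and let $\lambda_{m+1}\to+\infty$. On the right, this sets
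$b_{m+1}=0$, because
$\lambda\int_0^\infty b^re^{-\lambda b}\,db=r!/\lambda^r$.

On the left, a graph survives only if the face $m+1$ is adjacent to a
single edge. The face cannot lie on both sides of this edge, for then the
graph would be a segment and would have no other face. So the edge is a
loop at a trivalent vertex, with some face $j\le m$ on its other side, and
its factor $\lambda_{m+1}/(\lambda_{m+1}+\lambda_j)$ tends to $1$. Erasing
the loop turns its vertex into a new labeled leaf and does not change the
other factors. A loop can be attached to a leaf in exactly one way. Hence
erasing it is a bijection from the surviving graphs onto $\cR_{h,m,p+1}$,
and it preserves automorphism groups. The limit is~\eqref{eq:Laplace} for
$(m,p+1)$.
\end{proof}

\subsection{Proof of the volume formula}

Let $W(b^+,b^-)$ be the product over $v\in V(\Gamma)$ of the polynomials
$N_{g_v,n_v}$, evaluated at $b_i^\pm$ for each half-edge $i^\pm$ at $v$ and
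at $0$ for each leg. Thus $W(b,b)=\prod_vN_{g_v,n_v}(\boldsymbol{b}_v)$.
Take the product of the equalities~\eqref{eq:measures} over all vertices of
$\Gamma$, and substitute $b^+=b$, $b^-=b+y$. We obtain
\[
\sum_{G\in\cD}\frac{1}{|\Aut G|}\int_{Ax\in[0,\epsilon]^k}f_G(x)\,dx
=\frac{1}{2^{|V(\Gamma)|}}
\int_{[0,\epsilon]^k}\int_{\R_+^k}\varphi(b)\,W(b,b+y)\,db\,dy\,.
\]
By~\eqref{eq:bounded}, the inner integral on the right is a polynomial in
$y$. Multiply both sides by $2/\epsilon^k$ and let $\epsilon\to0$.
Lemmas~\ref{lm:count} and~\ref{lm:Riemann} give
\[
\lim_{T\to+\infty}\frac{C^*(T)}{T^d}
=\frac{\ell!}{2^{|V(\Gamma)|-1}\,|\Aut\Gamma|}
\int_{\R_+^k}\varphi(b)\,W(b,b)\,db\,.
\]
Now insert the definitions~\eqref{eq:def:phi} and~\eqref{eq:def:P}. All
terms are non-negative, so
\[
2d\cdot\lim_{N\to+\infty}\frac{C^*(2N)}{N^d}
=2^{d+1}d\cdot\lim_{T\to+\infty}\frac{C^*(T)}{T^d}
=\sum_{H\in\cH}d!\int_{b>0,\ H\cdot b\le1}P_\Gamma(b)\,db\,.
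\]
Every monomial of $P_\Gamma$ has degree $|r|=d-k$, and Dirichlet's integral
reads
\[
(|r|+k)!\int_{b>0,\ H\cdot b\le1}\ \prod_{i=1}^kb_i^{r_i}\,db
=\prod_{i=1}^k\frac{r_i!}{H_i^{r_i+1}}\,.
\]
The term corresponding to $H$ is therefore $\cY(H)(P_\Gamma)$. This
proves~\eqref{eq:main} for the weighted count.

\subsection{Surfaces with automorphisms}
\label{ss:automorphisms}

It remains to check that $C_{\Gamma,\cH}(T)-C^*(T)=o(T^d)$. An automorphism
of $S\in\cST(T)$ fixes all zeros and poles, since they are labeled. It is
determined by its action on the horizontal rays issued from any one of
them. A pole has only one such ray. Hence for $n>0$ there are no
non-trivial automorphisms, and the proof is complete in this case.

If $n=0$, then $g\ge2$, and a non-trivial automorphism has order three and
fixes the $4g-4$ zeros. Let $h$ be the genus of the quotient. The
Riemann--Hurwitz formula gives $2g-2\ge3(2h-2)+2(4g-4)$. This forces $g=2$
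and $h=0$, and there are no other fixed points. So $S$ is a triple cover of
a square-tiled sphere with four poles, branched only over the poles. By the
case $(g,n)=(0,4)$, already proved, there are $O(T^2)$ such spheres with at
most $T$ squares. Each has a bounded number of such covers. Since $d=6$,
their total number is $o(T^d)$. Theorem~\ref{th:volume} is proved.\qed

\appendix

\section{Examples of explicit calculations}
\label{a:examples}

\subsection{The case of $\cQ_{0,4}$}

There are three stable graphs with an edge, one for each way of splitting
the four poles into pairs. Each has $P_\Gamma=4b_1$ and a single diagram,
which consists of two segments of lengths $x_1$ and $x_2$. Here
$Ax=2x_2-2x_1$ and $A\Z^2=2\Z$. For $\cH=\N$, Lemma~\ref{lm:count} gives
\[
C^*(T)=\sum_{x\in\N}2x\left\lfloor\frac{T}{2x}\right\rfloor
\sim\frac{T^2}{2}\int_0^1 b\left\lfloor\frac1b\right\rfloor db
=\frac{\zeta(2)}{4}\,T^2\,.
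\]
Thus $\Vol(\Gamma)=4\zeta(2)=\cZ(P_\Gamma)$ and $\Vol\cQ_{0,4}=2\pi^2$.

\subsection{The case of $\cQ_{1,1}$}

Here $2g+n=3$. For the stable graph with one loop, a diagram consists of a
loop of length $x_1$ joined to a leaf by an edge of length $x_2$. The
perimeters are $x_1$ and $x_1+2x_2$, so $x_2$ vanishes on $\ker A$ and
Lemma~\ref{lm:linear}(b) fails. So does the theorem: the principal stratum
is empty, while $\cZ(P_\Gamma)=2\pi^2/3$.

\end{document}
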